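\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\lon}{\mskip1mu{:}\mskip1mu}
\newcommand{\cov}[2]{\langle #1,#2\rangle}
\newcommand{\Gpos}{\mathcal{G}1}
\newcommand{\Gfin}{\mathcal{G}2}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}

\title{Conditional Information Inequalities That Separate Finite and Gaussian Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Studen\'y asked whether the conditional independences of every regular Gaussian vector can be reproduced exactly by random variables with finite ranges. We show that the answer is negative. We prove a conditional information inequality in six variables that holds for all finite distributions, and we give an integer covariance matrix that violates it. If the finite distribution is required to be strictly positive, five variables suffice. The six-variable inequality is essentially conditional and fails for almost entropic points. Every counterexample to the question must come from an inequality of this kind.
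\end{abstract}

\section{Introduction}

Let $V_1,\dotsc,V_n$ be random variables on a common probability space, and write $V_J$ for the tuple of those with indices in $J$. For pairwise disjoint sets $J,K,L$, the tuples $V_J$ and $V_K$ may or may not be independent given $V_L$. The list of triples for which they are independent is the \emph{conditional independence structure} of the distribution. These structures are studied mostly for two classes. A distribution is \emph{finite} if each variable takes finitely many values. It is \emph{regular Gaussian} if it is Gaussian with a positive definite covariance matrix. In both classes a triple belongs to the list exactly when
$$
I(V_J\lon V_K|V_L)=0 .
$$

The entries of the list are linked by rules of inference, and the rules depend on the class. Three simple examples show what can happen.

\smallskip

\begin{example}\label{ex:1}
If $I(A\lon B)=I(A\lon C|B)=0$, then $I(A\lon C)=0$. This rule holds in both classes, because it follows from the unconditional inequality $I(A\lon C)\le I(A\lon B)+I(A\lon C|B)$.
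\end{example}

\smallskip

\begin{example}\label{ex:2}
If $I(A\lon B)=I(A\lon C)=0$, then $I(A\lon B,C)=0$. This is true for Gaussian vectors. It is false for independent fair bits $B,C$ and $A=B\oplus C$. So some finite structures are not Gaussian.
\end{example}

\smallskip

\begin{example}\label{ex:3}
Suppose that any two of $A,B,C,D$ determine the other two, and that $I(A\lon B)=I(C\lon D)=0$. For a finite distribution this gives
$$
H(A,C)+H(B,D)=H(A,B)+H(C,D)=H(A)+H(B)+H(C)+H(D),
$$
and hence $I(A\lon C)=0$. The conclusion fails for independent standard normal $A,B$ and $C=A+B$, $D=A-B$. However, this Gaussian vector is degenerate, and some of its mutual informations are infinite.
\end{example}

\smallskip

One case is missing from these examples: a rule that holds for all finite distributions and fails for a \emph{regular} Gaussian vector. The existence of such a rule is equivalent to a negative answer to the following question from the monograph of Studen\'y \cite[Ch.~9]{studeny-book}.
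\medskip
\begin{quote}\it
Given a regular Gaussian vector, is there always a finite distribution with the same conditional independence structure?
\end{quote}
\medskip

There is a reason to expect a positive answer. Rounding a regular Gaussian vector to a fine finite grid changes every conditional mutual information by an arbitrarily small amount. Hence every unconditional linear inequality for these quantities passes from finite to Gaussian distributions; this is a special case of a theorem of T.H.~Chan \cite{chan}. The same goes for every rule that is derived as in Example~\ref{ex:1}. A separating rule must therefore break down as soon as its assumptions hold only approximately.

T.~Kaced and A.~Romashchenko \cite{kr} discovered that such fragile laws exist. They proved that some conditional information inequalities, including the one found by Z.~Zhang and R.W.~Yeung \cite{zy97}, hold for all finite distributions but fail for limits of entropy profiles. Their proof of one of these inequalities uses exact conditional independence to decide which values of the variables can occur together. An arbitrarily small error destroys this information.

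We use this idea to answer Studen\'y's question in the negative. We prove that every finite distribution obeys the rule
\begin{equation}\label{eq:main}
\left.
\begin{array}{l}
I(X\lon Y|A)=I(A\lon Z|X,Y)=I(A\lon Y|Z)=0,\\
I(A\lon W|Z)=I(A\lon X|W)=0,\\
I(Z\lon E|X)=I(Y\lon Z|E)=0
\end{array}
\right\}
\ \Rightarrow\ I(A\lon Y|X)=0,
\end{equation}
and we exhibit a regular Gaussian vector $(A,X,Y,Z,W,E)$ that does not. No bound is placed on the sizes of the finite ranges, and zero probabilities are allowed.

For four variables the finite structures were classified by F.~Mat\'u\v{s} and Studen\'y, see \cite{matus99,studeny21}. The regular Gaussian ones were classified by R.~Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite{lm}, and P.~\v{S}ime\v{c}ek \cite{simecek} treated the degenerate Gaussian case as well. The Gaussian theory for more variables is developed in the thesis of T.~Boege \cite{boege-thesis}. Recent related work concerns the stability of conditional Ingleton inequalities \cite{csirmaz26} and sharp determinantal analogues of information inequalities \cite{bb26}. To our knowledge, no regular Gaussian structure without a finite representation was known.

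\smallskip

\begin{remark}
As in \cite{studeny-book} and \cite{kr}, the discrete variables in our theorems have finite ranges. We do not settle the analogous question for countably infinite ranges; see Remark~\ref{rem:countable} for what the proof gives there.
\end{remark}

\subsection{Organization of the paper}

The paper has four parts.

\emph{1. Definitions.} Section~\ref{sec:prelim} restates the question in terms of conditional inequalities. It also explains informally where rule (\ref{eq:main}) comes from.

\emph{2. Two conditional inequalities.} In Section~\ref{sec:proofs} we prove a five-variable rule for strictly positive finite distributions, and rule (\ref{eq:main}) for all finite distributions (Theorem~\ref{th:rules}).

\emph{3. Gaussian counterexamples.} In Section~\ref{sec:gauss} we refute both rules with explicit Gaussian vectors. This gives the main result (Theorem~\ref{th:main}).

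\emph{4. Almost entropic points.} Section~\ref{sec:aep} shows that (\ref{eq:main}), like any other separating rule, is essentially conditional (Theorem~\ref{th:aep}).

\smallskip

Two routine lemmas are proved in the Appendix. The main result does not depend on them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

\paragraph{Finite distributions}
A value of a random variable is denoted by the corresponding lowercase letter, and only values of positive probability are considered. We write $p(u)$, $p(u,v)$ and $p(v|u)$ for probabilities and conditional probabilities. A finite distribution is \emph{strictly positive} if every combination of values of its variables has positive probability.

\paragraph{Compatible values}
Following \cite{kr}, we call values $u$ and $v$ \emph{compatible} if $p(u,v)>0$. In this case we write $u\sim v$. If $I(U\lon V|T)=0$, then $p(u,v,t)=p(u,t)p(v,t)/p(t)$, and therefore
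\begin{equation}\label{eq:compat}
u\sim t\ \mbox{ and }\ v\sim t\quad\Rightarrow\quad u\sim v .
\end{equation}

\paragraph{Gaussian vectors}
The covariance of $U$ and $V$ is denoted by $\cov UV$. For three distinct coordinates of a regular Gaussian vector,
\begin{equation}\label{eq:gauss-ci}
I(U\lon V|T)=0\quad\Leftrightarrow\quad \cov UV\cov TT=\cov UT\cov TV .
\end{equation}

\paragraph{Almost entropic points}
The \emph{entropy profile} of a finite distribution is the vector of the entropies $H(V_J)$ for all nonempty $J$. Limits of entropy profiles are called \emph{almost entropic} points. At such a point a conditional mutual information means the usual linear combination of coordinates.

\subsection{Structures and rules (the main definitions)}

A \emph{triple} $t=(J,K|L)$ consists of pairwise disjoint subsets of $\{1,\dotsc,n\}$. We abbreviate $I(V_J\lon V_K|V_L)$ to $I(t)$.

\begin{definition}
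The \emph{conditional independence structure} of a distribution is the set of triples $t$ with $I(t)=0$. A \emph{finite representation} of a set of triples is a finite distribution whose structure is exactly this set.
\end{definition}

\begin{definition}
A \emph{rule} is an implication
$$
I(t_1)=\dotsb=I(t_m)=0\ \Rightarrow\ I(t_0)\le 0 .
$$
A rule that holds for all finite distributions is \emph{essentially conditional} \cite{kr} if there are no reals $\lambda_1,\dotsc,\lambda_m$ such that $I(t_0)\le\sum_{i=1}^m\lambda_iI(t_i)$ for all finite distributions.
\end{definition}

Since $I(t_0)$ is never negative, the conclusion of a rule is a conditional independence. The following standard observation, proved in the Appendix, connects the two definitions.

\begin{lemma}\label{lem:product}
The structure of a regular Gaussian vector has a finite representation if and only if the vector obeys every rule that holds for all finite distributions.
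\end{lemma}

\subsection{Statistical interpretation of the main rule}

This subsection is informal, and nothing below depends on it.

Think of $A$ as an unknown parameter and of $X,Y,Z,W$ as observations. The condition $I(A\lon V|U)=0$ says that $V$ is a degraded version of $U$. In this language the first line of (\ref{eq:main}) says three things: $X$ and $Y$ are independent observations, $Z$ is a degraded version of the pair $(X,Y)$, and $Y$ is a degraded version of $Z$. Can $Z$ be a better observation than $X$?

For Gaussian vectors it can, because $Z$ profits from $Y$ on average. Then there may be room for an intermediate observation $W$ that is worse than $Z$ and better than $X$. This is the second line of (\ref{eq:main}).

For finite distributions we judge an observation by the largest likelihood ratio that it can produce. Suppose that the most convincing value of $Z$ can occur together with the least convincing value of $Y$. On such an occasion $X$ has to supply all the evidence, and also to make up for $Y$. So in this extreme sense $Z$ is strictly worse than $X$, which contradicts the second line. A Gaussian vector escapes the contradiction because its likelihood ratios are unbounded.

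It remains to make sure that the two extreme values can occur together. This is the role of the third line of (\ref{eq:main}). It forces $Y$ and $Z$ to have many compatible values without forcing them to be independent.

\section{Proofs of Two Conditional Inequalities}\label{sec:proofs}

All distributions in this section are finite.

\begin{theorem}\label{th:rules}
The following rules hold.
\begin{itemize}
\item[$(\Gpos)$] For every strictly positive finite distribution $(A,X,Y,Z,W)$, if
$$
I(X\lon Y|A)=I(A\lon Z|X,Y)=I(A\lon Y|Z)=I(A\lon W|X,Y)=I(A\lon X|W)=0,
$$
then $I(A\lon X,Y)=0$.

\smallskip

\item[$(\Gfin)$] For every finite distribution $(A,X,Y,Z,W,E)$, if
\begin{align}
&I(X\lon Y|A)=I(A\lon Z|X,Y)=I(A\lon Y|Z)=0,\label{eq:core}\\
&I(A\lon W|Z)=I(A\lon X|W)=0,\label{eq:return}\\
&I(Z\lon E|X)=I(Y\lon Z|E)=0,\label{eq:support}
\end{align}
then $I(A\lon Y|X)=0$.
\end{itemize}
\end{theorem}

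\emph{Historical remarks:} The proof has two ingredients. The first is the reasoning about compatible values from the proof of inequality ($\mathcal{I}3$) in \cite{kr}, which was developed further in \cite{krv}. Similar reasoning is classical for embedded multivalued dependencies in databases \cite{sw}. The second is the fact that degrading an observation cannot increase its largest likelihood ratio. This is the data processing inequality for the R\'enyi divergence of order $\infty$, see \cite{veh}, and it is related to Birkhoff's contraction argument \cite{birkhoff}. We have not seen Lemma~\ref{lem:key} or the rules $(\Gpos)$ and $(\Gfin)$ before.

\subsection{The first ingredient: compatible values}

\begin{lemma}\label{lem:support}
Assume (\ref{eq:support}). If $y\sim x$ and $z\sim x$, then $y\sim z$.
\end{lemma}
\begin{IEEEproof}
Choose $e$ with $p(x,y,e)>0$. Then $e\sim x$ and $z\sim x$. Since $I(Z\lon E|X)=0$, property (\ref{eq:compat}) gives $z\sim e$. We also have $y\sim e$. Since $I(Y\lon Z|E)=0$, property (\ref{eq:compat}) gives $y\sim z$.
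\end{IEEEproof}

\subsection{The second ingredient: the largest likelihood ratio}

Fix two values $a,a'$ of $A$. Let $P$ and $Q$ be the conditional distributions of all the variables given $A=a$ and $A=a'$, respectively. For a variable or a tuple $U$ put
$$
\mu(U)=\max\Bigl\{\frac{P(u)}{Q(u)}\ :\ Q(u)>0\Bigr\}.
$$
Let $\Ex_U$ be the event that $U$ takes a value $u$ with $Q(u)=0$. Inclusions and equalities between these events are always understood up to events of $P$-probability zero.

If $I(A\lon V|U)=0$, then the conditional distribution of $V$ given $U$ does not depend on $A$. That is,
\begin{equation}\label{eq:kernel}
P(u,v)=P(u)\,p(v|u),\qquad Q(u,v)=Q(u)\,p(v|u).
\end{equation}

\begin{lemma}[Data processing]\label{lem:dp}
Assume that $I(A\lon V|U)=0$. Then
\begin{itemize}
\item[(a)] $\Ex_V\subseteq\Ex_U$;
\item[(b)] if $\Ex_V=\Ex_U$, then $\mu(V)\le\mu(U)$.
\end{itemize}
\end{lemma}
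\begin{IEEEproof}
(a) Let $P(u,v)>0$ and $Q(v)=0$. Then $p(v|u)>0$, while (\ref{eq:kernel}) gives $Q(u)p(v|u)\le Q(v)=0$. Hence $Q(u)=0$.

(b) Let $Q(v)>0$. By assumption, every $u$ with $P(u,v)>0$ has $Q(u)>0$, so it satisfies $P(u)\le\mu(U)Q(u)$. Therefore
$$
P(v)=\sum_uP(u)p(v|u)\le\mu(U)\sum_uQ(u)p(v|u)=\mu(U)Q(v).
$$
Dividing by $Q(v)$ and maximizing over $v$ gives the claim.
\end{IEEEproof}

The next lemma is the central step. Its bound holds for \emph{every} admissible $y$, including the one with the smallest ratio $P(y)/Q(y)$.

\begin{lemma}\label{lem:key}
Assume (\ref{eq:core}), and assume in addition that
\begin{itemize}
\item[(i)] $y\sim z$ whenever $Q(y)>0$ and $Q(z)>0$;
\item[(ii)] $\Ex_X\subseteq\Ex_Z$.
\end{itemize}
Then for every $y$ with $Q(y)>0$,
$$
\mu(Z)\le\mu(X)\,\frac{P(y)}{Q(y)} .
$$
\end{lemma}
\begin{IEEEproof}
Fix $y$ and $z$ with $Q(y)>0$ and $Q(z)>0$. Let $R$ stand for either $P$ or $Q$. We compute $R(y,z)$ in two ways.

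The condition $I(A\lon Y|Z)=0$ gives $R(y,z)=R(z)p(y|z)$. The other two conditions in (\ref{eq:core}) give $R(x,y,z)=R(x)R(y)p(z|x,y)$ for all $x\sim y$. Hence
\begin{equation}\label{eq:twoways}
R(z)\,p(y|z)=\sum_{x:\,x\sim y}R(x)\,R(y)\,p(z|x,y).
\end{equation}

Take $R=P$ and consider a nonzero term of the sum. For this term $P(x,y,z)>0$. Since $Q(z)>0$, condition (ii) implies $Q(x)>0$, and so $P(x)\le\mu(X)Q(x)$. Using this bound and then (\ref{eq:twoways}) with $R=Q$, we obtain
\begin{align*}
P(z)\,p(y|z)&\le\mu(X)\,\frac{P(y)}{Q(y)}\sum_{x:\,x\sim y}Q(x)\,Q(y)\,p(z|x,y)\\
&=\mu(X)\,\frac{P(y)}{Q(y)}\;Q(z)\,p(y|z).
\end{align*}
By (i) we have $p(y|z)>0$. It remains to divide by $Q(z)p(y|z)$ and to maximize over $z$.
\end{IEEEproof}

\subsection{Strictly positive distributions}

\begin{IEEEproof}[Proof of $(\Gpos)$]
Take any two values $a,a'$. By strict positivity all the events $\Ex_U$ are empty and all values of different variables are compatible. So the additional assumptions of Lemmas~\ref{lem:dp}(b) and~\ref{lem:key} are satisfied. Applied to $(A,X,Y,Z)$, these lemmas give
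$$
\mu(Y)\le\mu(Z)\le\mu(X)\,\frac{P(y)}{Q(y)}\quad\mbox{for all }y .
$$
Applied to $(A,Y,X,W)$, they give
$$
\mu(X)\le\mu(W)\le\mu(Y)\,\frac{P(x)}{Q(x)}\quad\mbox{for all }x .
$$
We multiply the two inequalities and cancel the number $\mu(X)\mu(Y)$, which is positive and finite. The result is $Q(x)Q(y)\le P(x)P(y)$, that is, $Q(x,y)\le P(x,y)$ for all $x,y$. Both sides sum to $1$, so they are equal. Thus the distribution of $(X,Y)$ given $A=a$ does not depend on $a$.
\end{IEEEproof}

\subsection{Arbitrary finite distributions}

\begin{IEEEproof}[Proof of $(\Gfin)$]
Let $a$ and $a'$ be two values of $A$ that are compatible with a common value $x_0$ of $X$. Thus $P(x_0)>0$ and $Q(x_0)>0$. We first show that $Y$ has the same distribution under $P$ and under $Q$. Recall that $X$ and $Y$ are independent under each of them.

\emph{Step 1: condition (i) of Lemma~\ref{lem:key} holds.} Let $Q(y)>0$ and $Q(z)>0$. Choose $x$ with $Q(x,z)>0$. Then $Q(x,y)=Q(x)Q(y)>0$. So both $y$ and $z$ are compatible with $x$, and Lemma~\ref{lem:support} gives $y\sim z$.

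\emph{Step 2: $P(\Ex_Y)=0$.} Let $P(y)>0$. Then $P(x_0,y)=P(x_0)P(y)>0$, so $y\sim x_0$. Choose $z$ with $Q(x_0,z)>0$. Lemma~\ref{lem:support} gives $y\sim z$. Since $I(A\lon Y|Z)=0$, we conclude that
$$
Q(y)\ge Q(z)\,p(y|z)>0 .
$$

\emph{Step 3: $\Ex_X=\Ex_W=\Ex_Z$.} We apply Lemma~\ref{lem:dp}(a) to the conditions $I(A\lon X|W)=0$, $I(A\lon W|Z)=0$ and $I(A\lon Z|X,Y)=0$. This gives
$$
\Ex_X\subseteq\Ex_W\subseteq\Ex_Z\subseteq\Ex_{(X,Y)} .
$$
Since $Q(x,y)=Q(x)Q(y)$, the last event equals $\Ex_X\cup\Ex_Y$. By Step~2 it equals $\Ex_X$. So all the inclusions are equalities. In particular, condition (ii) of Lemma~\ref{lem:key} holds.

\emph{Step 4: closing the cycle.} By Step~3 we may apply Lemma~\ref{lem:dp}(b) to both conditions in (\ref{eq:return}). Together with Lemma~\ref{lem:key} this yields
\begin{equation}\label{eq:cycle}
\mu(X)\le\mu(W)\le\mu(Z)\le\mu(X)\,\frac{P(y)}{Q(y)}
\end{equation}
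for every $y$ with $Q(y)>0$. The number $\mu(X)$ is finite because $X$ has finitely many values. It is positive because $\mu(X)\ge P(x_0)/Q(x_0)$. Hence $Q(y)\le P(y)$ for all $y$. Both sides sum to $1$, so $Q(y)=P(y)$ for all $y$.

\smallskip

Now fix any value $x$ of $X$. For every $a\sim x$, the condition $I(X\lon Y|A)=0$ gives $p(y|a,x)=p(y|a)$. We have just proved that the right-hand side is the same for all $a\sim x$. Therefore $I(A\lon Y|X)=0$.
\end{IEEEproof}

\begin{remark}
The conditions (\ref{eq:support}) cannot be omitted. If $A=Y=Z=W$ is a fair bit and $X$ is constant, then (\ref{eq:core}) and (\ref{eq:return}) hold, but $I(A\lon Y|X)$ equals one bit.
\end{remark}

\begin{remark}\label{rem:countable}
Finiteness is needed only to cancel $\mu(X)$ in (\ref{eq:cycle}). For countable ranges one defines $\mu$ as a supremum, and the rest of the proof is unchanged. By (\ref{eq:cycle}), it is enough that one of $\mu(X)$, $\mu(W)$, $\mu(Z)$ is finite. So $(\Gfin)$ holds for countable ranges whenever at least one of $X,W,Z$ has a finite range.
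\end{remark}

\section{Why These Inequalities Fail for Gaussian Vectors}\label{sec:gauss}

We now state the main result.

\begin{theorem}\label{th:main}
(a) For every $n\ge6$ there is a regular Gaussian vector with $n$ coordinates whose conditional independence structure has no finite representation.

(b) For every $n\ge5$ there is a regular Gaussian vector with $n$ coordinates whose conditional independence structure has no strictly positive finite representation.
\end{theorem}

The theorem follows from Theorem~\ref{th:rules} and two counterexamples.

\subsection{A counterexample with five variables}

\emph{Claim 1.} There is a regular Gaussian vector that satisfies the assumptions of $(\Gpos)$ and has $I(A\lon X,Y)>0$.

\begin{IEEEproof}
Let $A,N_1,N_2,N_3,N_4$ be independent standard normal variables, and put
$$
X=A+N_1,\qquad Y=A+N_2,\qquad Z=X+2Y+N_3,\qquad W=2X+Y+N_4 .
$$
This linear map is invertible, so the vector $(A,X,Y,Z,W)$ is regular. By construction,
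$$
I(X\lon Y|A)=I(A\lon Z|X,Y)=I(A\lon W|X,Y)=0 .
$$
We have $\cov AY=1$, $\cov ZZ=15$, $\cov AZ=3$ and $\cov ZY=5$. So $I(A\lon Y|Z)=0$ by (\ref{eq:gauss-ci}). By symmetry, $I(A\lon X|W)=0$. On the other hand, $I(A\lon X,Y)=\frac12\log3>0$.
\end{IEEEproof}

\subsection{A counterexample with six variables}

\emph{Claim 2.} There is a regular Gaussian vector that satisfies (\ref{eq:core})--(\ref{eq:support}) and has $I(A\lon Y|X)>0$.

\begin{IEEEproof}
Let $N_1,\dotsc,N_6$ be independent centered normal variables with variances
$$
1,\quad 10,\quad 2,\quad 7240,\quad 68,\quad 30,
$$
respectively. Put
\begin{align*}
X&=N_1, & A&=185N_1+4N_2+N_4,\\
Y&=N_1+N_2, & W&=592N_1+7N_2+13N_3+N_5,\\
Z&=46N_1+N_2+N_3, & E&=18N_1+N_2-5N_3+N_6 .
\end{align*}
In the order $X,Y,Z,A,W,E$ this map is triangular with unit diagonal, so the vector is regular. Its covariance matrix is
$$
\begin{array}{c|rrrrrr}
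 & A & X & Y & Z & W & E\\ \hline
A & 41625 & 185 & 225 & 8550 & 109800 & 3370\\
X & 185 & 1 & 1 & 46 & 592 & 18\\
Y & 225 & 1 & 11 & 56 & 662 & 28\\
Z & 8550 & 46 & 56 & 2128 & 27328 & 828\\
W & 109800 & 592 & 662 & 27328 & 351360 & 10596\\
E & 3370 & 18 & 28 & 828 & 10596 & 414
\end{array}
$$

Fixing $(X,Y)$ is the same as fixing $(N_1,N_2)$. Once these are fixed, $A$ is a function of $N_4$ and $Z$ is a function of $N_3$. Hence $I(A\lon Z|X,Y)=0$. The other six conditions are instances of (\ref{eq:gauss-ci}):
$$
\begin{array}{lrclcl}
I(X\lon Y|A)=0:\qquad & 1\cdot41625&=&185\cdot225&=&41625,\\
I(A\lon Y|Z)=0: & 225\cdot2128&=&8550\cdot56&=&478800,\\
I(A\lon W|Z)=0: & 109800\cdot2128&=&8550\cdot27328&=&233654400,\\
I(A\lon X|W)=0: & 185\cdot351360&=&109800\cdot592&=&65001600,\\
I(Z\lon E|X)=0: & 828\cdot1&=&46\cdot18&=&828,\\
I(Y\lon Z|E)=0: & 56\cdot414&=&28\cdot828&=&23184.
\end{array}
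$$
Finally, the conditional variance of $A$ is $160+7240=7400$ given $X$, and it is $7240$ given $(X,Y)$. Thus
$$
I(A\lon Y|X)=\frac12\log\frac{7400}{7240}=\frac12\log\frac{185}{181}>0,
$$
as claimed.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
(a) Take the vector from Claim~2 and append $n-6$ independent standard normal coordinates. Suppose that its structure has a finite representation. The first six variables of this representation satisfy (\ref{eq:core})--(\ref{eq:support}) and have $I(A\lon Y|X)>0$. This contradicts $(\Gfin)$.

(b) Argue in the same way with Claim~1 and $(\Gpos)$. Here we use the fact that marginals of a strictly positive distribution are strictly positive.
\end{IEEEproof}

\section{Inequalities for Almost Entropic Points}\label{sec:aep}

We now make precise the assertion in the Introduction that a separating rule has to be fragile. We use the following lemma. It combines known results and is proved in the Appendix.

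\begin{lemma}\label{lem:round}
For every regular Gaussian vector there is an almost entropic point at which $I(t)$ has the same value as for this vector, for every triple $t$.
\end{lemma}

\begin{theorem}\label{th:aep}
Suppose that a rule holds for all finite distributions and fails for some regular Gaussian vector. Then it fails at some almost entropic point, and it is essentially conditional. In particular, both statements apply to $(\Gfin)$.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:round} gives an almost entropic point with $I(t_1)=\dotsb=I(t_m)=0$ and $I(t_0)>0$. This proves the first statement. If an inequality $I(t_0)\le\sum_i\lambda_iI(t_i)$ held for all finite distributions, then by continuity it would hold at this point, which is impossible. The statement about $(\Gfin)$ follows from Theorem~\ref{th:rules} and Claim~2.
\end{IEEEproof}

By Lemma~\ref{lem:product}, every Gaussian structure without a finite representation violates a rule as in Theorem~\ref{th:aep}. So the phenomenon found in \cite{kr} is necessary for a negative answer to Studen\'y's question.

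\section{Conclusion}

We have shown that finite distributions obey a law of conditional independence that regular Gaussian vectors violate. The vector in Claim~2 can be approximated by finite distributions as closely as we wish, but no finite distribution has the same independences and dependences. In particular, the transfer of linear inequalities from finite to Gaussian distributions does not extend to conditional inequalities.

The following questions are left open.
\begin{itemize}
\item Does every regular Gaussian structure on five variables have a finite representation? By Theorem~\ref{th:main}(b), such representations cannot always be strictly positive.
\item Does every regular Gaussian structure have a representation with countable ranges? By Remark~\ref{rem:countable}, for the vector in Claim~2 each of $X$, $Z$, $W$ would need infinitely many values.
\item Is there an algorithm that decides whether the structure of a given rational covariance matrix has a finite representation?
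\end{itemize}

\section{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:product}]
If the structure has a finite representation, then the vector obeys the same rules as this representation.

Conversely, suppose that the vector obeys all rules that hold for finite distributions, and let $t_1,\dotsc,t_m$ be the triples in its structure. For each triple $t$ outside the structure, the vector violates the rule
$$
I(t_1)=\dotsb=I(t_m)=0\ \Rightarrow\ I(t)\le0 .
$$
So some finite distribution violates this rule too. Take independent copies of these finitely many distributions, and let the $i$th new variable be the tuple of their $i$th variables. (If there are no such triples $t$, take constant variables.) Conditional mutual informations add under this operation. Hence the new distribution has $I(t)=0$ exactly for $t\in\{t_1,\dotsc,t_m\}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:round}]
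Let $N=\{1,\dotsc,n\}$. We use two published facts.
\begin{itemize}
\item The Kullback--Leibler divergences of two probability measures restricted to an increasing sequence of $\sigma$-algebras converge to their divergence on the generated $\sigma$-algebra; see \cite{veh}.
\item If $h$ is almost entropic, then so is its \emph{tight part}
$$
h^{\mathrm{ti}}(J)=h(J)-\sum_{i\in J}\bigl(h(N)-h(N\setminus\{i\})\bigr);
$$
see \cite{mc}.
\end{itemize}

Let $D(J)$ be the divergence of the law of $V_J$ from the product of its one-dimensional marginals, with $D(\emptyset)=0$. For a regular Gaussian vector all these numbers are finite, and
\begin{equation}\label{eq:multi}
I(V_J\lon V_K|V_L)=D(J\cup K\cup L)+D(L)-D(J\cup L)-D(K\cup L).
\end{equation}

Cut the real line at the points $j2^{-k}$, where $j$ is an integer with $|j|\le k2^k$. Replace each $V_i$ by the cell that contains it. Let $h_k$ be the entropy profile of the resulting finite distribution, and put
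$$
D_k(J)=\sum_{i\in J}h_k(\{i\})-h_k(J).
$$
The partitions are nested and generate the Borel sets. By the first fact, $D_k(J)\to D(J)$ as $k\to\infty$.

Substituting the definition of $D_k$, we find
$$
h_k^{\mathrm{ti}}(J)=\sum_{i\in J}\bigl(D_k(N)-D_k(N\setminus\{i\})\bigr)-D_k(J).
$$
So the points $h_k^{\mathrm{ti}}$ converge to a point $h$. By the second fact, $h$ is almost entropic.

The difference $h_k-h_k^{\mathrm{ti}}$ is additive in $J$, so it cancels in $I(t)$ for every triple $t$. Hence the value of $I(t)$ at $h_k^{\mathrm{ti}}$ is the right-hand side of (\ref{eq:multi}) with $D_k$ in place of $D$. Letting $k\to\infty$ completes the proof.
\end{IEEEproof}

\end{document}
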